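\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\Id{\mathrm{Id}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\calC{\mathcal{C}}
\def\calS{\mathcal{S}}
\def\calM{\mathcal{M}}
\def\calE{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
{\LARGE Energy scaling and degenerate connections in the
three-dimensional two-well problem\\[5mm]}
{Claude. Autonomous unpublished manuscript}\\[5mm]
\begin{minipage}[c]{0.8\textwidth}\small
Scaling laws for two-well energies with a small surface term $\eps$ are classical when the boundary data are the average of a single laminate. We treat generic data in the quasiconvex hull, which require laminates within laminates, for the frame-indifferent model in three dimensions. If the wells have two rank-one connections and different determinants, we prove that the minimal energy is $\eps^{4/5-o(1)}$, and that the $o(1)$ cannot be omitted. Such data are therefore cheaper than a single laminate, which costs at least $\eps^{2/3}$. The exponent $4/5$ is the one found by Chan and Conti for planar wells with a degenerate rank-one connection. Here the connections between the wells are nondegenerate, and the exponent is produced by degenerate connections between mixtures of the two phases. If the determinants are equal, these connections are absent, and we prove that the energy is at least of order $\eps^{2/3}$.
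\end{minipage}
\end{center}

\section{Introduction}
In the theory of Ball and James \cite{BJ87,BJ92}, a crystal with two phases is described by an elastic energy that vanishes on two copies of $\SO(3)$. The quasiconvex hull of these wells is the set of average deformations which the crystal can reach at no elastic cost. A surface term assigns a price to the microstructure needed to reach them. Since the work of Kohn and M\"uller \cite{KM92,KM94}, this price has been measured by the scaling of the minimum of
\begin{equation}\label{eqE}
 E^\eps[u]=\int_\Omega\dist^2(Du,K)\,dx+\eps|D^2u|(\Omega)
\end{equation}
as $\eps\to0$, under affine boundary conditions.

For two wells in three dimensions the hull has long been known \cite{BJ92,DKMS}. Most of its points are not averages of a single laminate, and to our knowledge the scaling of \eqref{eqE} for such data has remained open. We determine the exponent for all data in the relative interior of the hull, when the two phases have different volumes.

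We consider two wells of positive determinant which are rank-one connected. After a linear change of variables, which alters the energy by bounded factors, they take the form
\begin{equation}\label{eqK}
 K=\SO(3)\cup\SO(3)B,\qquad B=\Id+a\otimes e_2,\qquad a=(a_1,a_2,0),\quad a_2>-1.
\end{equation}
We assume throughout that $a_1\ne0$, which means that there are exactly two rank-one connections. Since $\det B=1+a_2$, the case $a_2=0$ includes two variants of martensite. The case $a_2\ne0$ is the generic one. It describes, for example, austenite together with a martensite whose middle principal stretch equals one, as in low-hysteresis alloys \cite{ZJM}.

We write $H'$ for the upper left $2\times2$ block of $H\in\R^{3\times3}$, and $X\oplus s$ for the block-diagonal matrix with blocks $X\in\R^{2\times2}$ and $s\in\R$. Let $K'=\SO(2)\cup\SO(2)B'$. Up to rotations, the hull of $K$ consists of the matrices $X\oplus1$ with $X$ in the hull of $K'$ \cite{DKMS}.

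To describe the planar hull, we identify $\R^2$ with $\mathbb C$ and complex numbers with conformal matrices. Every $X\in\R^{2\times2}$ has a unique representation $X=y\,\Id+zB'$, given by
\begin{equation}\label{eqyz}
 z(X)=\frac{Xe_2-iXe_1}{a},\qquad y(X)=Xe_1-z(X).
\end{equation}
For $a_2\neq0$ we set
\begin{equation*}
 \Lambda(X)=\frac{\det X-1}{a_2},\qquad g_1=|y|+\Lambda-1,\qquad g_2=|z|-\Lambda .
\end{equation*}
\v Sver\'ak \cite{Sverak} showed that the hull of $K'$ is $\{g_1\le0,\ g_2\le0\}$. Its interior is the nonempty set
\begin{equation}\label{eqU}
 U=\{X\in\R^{2\times2}:\ g_1(X)<0,\ g_2(X)<0\}.
\end{equation}
These facts motivate our hypotheses, but the proofs use only the definition \eqref{eqU}.

The mechanism we exploit comes from Chan and Conti \cite{CC}. They observed that if the metrics of two planar wells differ by a matrix of rank one, then an interface tilted by an angle $\gamma$ causes strains of order $\gamma^2$ rather than $\gamma$. The first-order error is absorbed by a rotation, which is generated by a second component of the deformation. This degeneracy lowers the energy from $\eps^{2/3}$ to $\eps^{4/5}$.

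The wells \eqref{eqK} are not degenerate, but their hull contains many degenerate pairs. Given $X\in U$, a unit vector $n$ and a small $\delta>0$, let $k=\delta X^{-T}n$. Then
\begin{equation}\label{eqdeg}
 X_\pm=X\pm k\otimes n\in U,\qquad X_+^TX_+-X_-^TX_-=4\delta\,n\otimes n .
\end{equation}
Every microstructure has to change along $e_3$ in order to meet the boundary data, and this creates transverse shear. We show that the shear can be removed by tilted laminates of pairs of the form \eqref{eqdeg}. The states $X_\pm$ are themselves mixtures, whose microstructure again has to end somewhere, so the argument must be iterated. Since $\det X_+\ne\det X_-$, no such pairs exist in the hull when $a_2=0$.

We now fix the setting. We assume that
\begin{equation}\label{eqass}
 \Omega\subset\R^3\text{ is a bounded Lipschitz domain},\qquad F=F'\oplus1,\qquad\eps\in(0,1),
\end{equation}
and we define
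\begin{gather*}
 \calM=\{u\in W^{1,2}(\Omega;\R^3):\ Du\in BV(\Omega;\R^{3\times3}),\ u(x)=Fx\text{ on }\partial\Omega\},\\
 \calE(\eps)=\inf_{u\in\calM}E^\eps[u].
\end{gather*}
The letters $c$ and $C$ denote positive constants which may vary between occurrences. They may depend on $a$, $F$, $\Omega$ and on the sets and exponents fixed in each statement, but never on $\eps$.

\begin{theorem}\label{theo1}
Assume \eqref{eqK} and \eqref{eqass} with $a_1\ne0$, $a_2\ne0$ and $F'\in U$. For every $\beta<4/5$ there are $c,C>0$ such that
\begin{equation*}
 c\,\eps^{4/5}\le\calE(\eps)\le C\eps^{\beta}\qquad\text{for all }\eps\in(0,1).
\end{equation*}
In particular $\log\calE(\eps)/\log\eps\to4/5$ as $\eps\to0$. Moreover, $\eps^{-4/5}\calE(\eps)\to\infty$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{lemUB}, Lemma \ref{lemLB} and Lemma \ref{lemstrict}.
\end{proof}

Two levels of branching, applied to a double laminate in the usual way, lead to an energy of order $\eps^{1/2}$. Theorem \ref{theo1} shows that this is far from optimal. The next result shows that the gain needs both a change of volume and data inside the hull.

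\begin{theorem}\label{theo2}
Assume \eqref{eqK} and \eqref{eqass} with $a_1\ne0$, and that one of the following holds:
\begin{enumerate}
\item[(i)] $a_2=0$, $\det F'=1$ and $F\notin K$;
\item[(ii)] $F=\Id+\lambda a\otimes e_2$ for some $\lambda\in(0,1)$.
\end{enumerate}
Then $\calE(\eps)\ge c\,\eps^{2/3}$ for all $\eps\in(0,1)$.
\end{theorem}
\begin{proof}
See Lemma \ref{lemLBi} and Lemma \ref{lemLBii}.
\end{proof}

Case (i) covers, up to rotations, all nontrivial data in the hull of a volume-preserving transformation. Case (ii) is a direct adaptation of \cite{CC}, included for comparison. We do not prove a matching upper bound in case (i). We also leave open the size of the subpolynomial factor in Theorem \ref{theo1}, and the scaling on the remaining part of $\partial U$.

We conclude with a discussion of earlier work. The closest result is \cite{CC}, which treats two planar wells with data given by a single laminate. Its use of rotations goes back to the study of blistered films \cite{BCDM}. In geometrically linear elasticity, where the hull of two wells is a segment, the alternative between $\eps^{2/3}$ and $\eps^{4/5}$ was recovered by Fourier methods in \cite{RRT}. Conti and Misiats \cite{CM} recently extended it to Lipschitz domains in any dimension. In those results the exponent $4/5$ occurs only if the wells themselves are degenerate.

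For second-order laminates, the law $\eps^{1/2}$ was proved by R\"uland and Tribuzio in models without rotations \cite{RT1} and for the linearized cubic-to-tetragonal transformation \cite{RT2}. See \cite{HMR} for related results with $p$-growth. In these models the energy grows with the order of lamination, whereas Theorems \ref{theo1} and \ref{theo2} show the opposite behavior.

With full frame indifference, Dolzmann and M\"uller \cite{DM} proved that stress-free states of finite surface energy are laminates. M\"uller and \v Sver\'ak \cite{MS} constructed much rougher planar states by convex integration, see also \cite{DaMa}. Lorent \cite{Lorent} related the planar scaling problem to its finite-element counterpart. Della Porta and R\"uland \cite{DPR} obtained planar solutions with some fractional regularity and singled out interior data as the case in which scaling results are missing. The link between regularity and scaling is explained in \cite{RTZ}. From convex integration we borrow the truncated sawtooth function and the principle of repeating a construction inside its own boundary layer.

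Section \ref{secUB} contains the proof of the upper bound, and Section \ref{secLB} those of the lower bounds.

\section{Upper bounds}\label{secUB}
In this section $a_1\neq0$ and $a_2\ne0$. We first introduce a reduced problem, which describes deformations varying slowly along $e_3$. We then prove that its energy is almost linear in $\eps$, by showing that every exponent below one can be improved. Finally we undo the reduction.

\subsection{The reduced problem}
For
\begin{equation*}
 H=\begin{pmatrix}H'&v\\p^T&q\end{pmatrix}\in\R^{3\times3},\qquad v,p\in\R^2,\quad q\in\R,
\end{equation*}
we define the transverse shear $b(H)=(H')^Tv+p$ and set
\begin{equation*}
 W_0(H)=\dist^2(H',K')+|b(H)|^2,\qquad K_0=\{W_0=0\},\qquad U_0=\{H:H'\in U\}.
\end{equation*}
The entry $q$ does not appear in $W_0$. In the original variables it will contribute a strain of second order.

Let $Y=(0,1)^3$ and $\sigma\in[0,1)$. We say that a bounded set $\calS\subset\R^{3\times3}$ \emph{has exponent $\sigma$} if there is $C$ with the following property. For all $H\in\calS$ and $\eps>0$ there is a Lipschitz map $\varphi:\R^3\to\R^3$, vanishing outside $Y$, such that
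\begin{equation}\label{eqexp}
 |D\varphi|\le C,\qquad\int_YW_0(H+D\varphi)\,dx+\eps|D^2\varphi|(\R^3)\le C\eps^\sigma .
\end{equation}
The choice $\varphi=0$ shows that only small $\eps$ matter and that every bounded set has exponent $0$. It also shows that bounded subsets of $K_0$ have every exponent.

We call $\calS$ \emph{admissible} if there are a compact set $\calC\subset U_0$ and a bounded set $\mathcal B\subset K_0$ such that each $H\in\calS$ either belongs to $\calC$ or lies on a segment $[H_0,H_1]$ with
\begin{equation*}
 H_0\in\mathcal B,\qquad H_1\in\calC,\qquad\operatorname{rank}(H_1-H_0)=1 .
\end{equation*}
Finite unions of admissible sets are admissible.

The first lemma transfers \eqref{eqexp} to piecewise affine maps.

\begin{lemma}[Filling]\label{lemfill}
Let $\calS$ have exponent $\sigma$. Let $\omega_1,\dots,\omega_N$ be open convex sets, not necessarily disjoint, with $\omega_j$ contained in a cube of side $r_j$. Let $u$ be a Lipschitz map such that, on each $\omega_j$, $Du$ is constant and belongs to $\calS$. Then for every $\eps>0$ there is a Lipschitz map $\varphi$, vanishing outside $O=\bigcup_j\omega_j$, with $|D\varphi|\le C$ and
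\begin{equation*}
 \int_OW_0(Du+D\varphi)\,dx+\eps|D^2\varphi|(\R^3)\le C\eps^\sigma\sum_jr_j^{3-\sigma}.
\end{equation*}
The constant depends only on $\calS$ and $\sigma$.
\end{lemma}
\begin{proof}
We decompose $O$ into Whitney cubes. On each of them $Du$ is constant. In a cube of side $\ell$ we insert the map from \eqref{eqexp}, with parameter $\eps/\ell$ and rescaled by the factor $\ell$. This costs at most $C\ell^3(\eps/\ell)^\sigma$. The total cost is bounded by
\begin{equation*}
 C\eps^\sigma\int_O\dist(x,\partial O)^{-\sigma}dx\le C\eps^\sigma\sum_j\int_{\omega_j}\dist(x,\partial\omega_j)^{-\sigma}dx .
\end{equation*}
By convexity,
\begin{equation}\label{eqconvex}
 |\{x\in\omega_j:\dist(x,\partial\omega_j)<s\}|\le6r_j^2s\qquad\text{for all }s>0.
\end{equation}
Since $\sigma<1$, the last integral is therefore at most $Cr_j^{3-\sigma}$.
\end{proof}

For $\theta\in(0,1)$ let $Z_\theta$ be the continuous $1$-periodic function with $Z_\theta(0)=0$, slope $1-\theta$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1)$. Then $0\le Z_\theta\le\theta$.

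\begin{lemma}[Truncated sawtooth]\label{lemsaw}
Let $\theta,\kappa\in(0,1)$, $n\in S^2$ and $1/h\in\N$. There are a Lipschitz function $\phi:\R^3\to\R$, vanishing outside $[h,1-h]^3$, and a partition of $Y$, up to a null set, into at most $Ch^{-3}$ open convex cells with the following properties. Each cell lies in a cube of side $h$, and $\phi$ is affine on it. Each cell is either
\begin{itemize}
\item an interior cell, on which $D\phi\in\{(1-\theta)n,-\theta n\}$, or
\item a boundary cell, on which $|D\phi|\le\kappa\theta$.
\end{itemize}
There are at most $C\kappa^{-1}h^{-2}$ boundary cells, and they include all cells outside $[h,1-h]^3$. Further, $|D^2\phi|(\R^3)\le C/h$. The constant $C$ is universal.
\end{lemma}
\begin{proof}
We set
\begin{equation*}
 \phi(x)=\min\bigl\{hZ_\theta(x\cdot n/h),\ \kappa\theta\dist(x,\R^3\setminus[h,1-h]^3)\bigr\}
\end{equation*}
and divide $Y$ into cubes of side $h$. On the cubes touching $\partial Y$ we have $\phi=0$. Each of the other cubes meets at most five slabs on which the sawtooth is affine, and in each slab $\phi$ is the minimum of seven affine functions. This defines the cells. At distance greater than $h+h/\kappa$ from $\partial Y$ the minimum is attained by the sawtooth, which gives the number of boundary cells. The last assertion holds because $|D\phi|\le1$ and the faces have total area at most $C/h$.
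\end{proof}

Boundary cells are few. For this reason an improved exponent passes from the end points of a rank-one segment to its interior.

\begin{lemma}[Lamination]\label{lemlam}
Let $0\le\sigma<\sigma'<1$, and assume that all admissible sets have exponent $\sigma$. Let $\calS'$ have exponent $\sigma'$, and let $\calS$ be a set of matrices of the form
\begin{equation*}
 H=\theta H_1+(1-\theta)H_0,\qquad H_0,H_1\in\calS',\quad H_1-H_0=k\otimes n,\quad n\in S^2,\quad\theta\in(0,1).
\end{equation*}
Assume that for some $\kappa\in(0,1)$ the matrices $H+k\otimes\xi$, with $H\in\calS$ and $|\xi|\le\kappa\theta$, form an admissible set. Then $\calS$ has exponent $\sigma+\frac12(1-\sigma)(\sigma'-\sigma)$.
\end{lemma}
\begin{proof}
We start from $Hx+k\phi(x)$, with $\phi$ from Lemma \ref{lemsaw}, and apply Lemma \ref{lemfill} separately to the interior cells and to the boundary cells. The resulting energy is at most
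\begin{equation*}
 C\bigl(\eps h^{-1}+\eps^{\sigma'}h^{-\sigma'}+\eps^\sigma h^{1-\sigma}\bigr).
\end{equation*}
The choice $1/h=\lceil\eps^{-(\sigma'-\sigma)/2}\rceil$ gives the assertion.
\end{proof}

\subsection{Connections inside the hull}
We begin with the degenerate connections \eqref{eqdeg}. A single tilted laminate removes an arbitrary transverse shear, while changing the planar block as little as we wish.

\begin{lemma}[Degenerate connections]\label{lemdeg}
For every compact $\calC\subset U_0$ there is a compact $\calC_0\subset U_0\cap\{b=0\}$ such that each $H\in\calC$ is the midpoint of a rank-one segment with end points in $\calC_0$.
\end{lemma}
\begin{proof}
On $U$ we have $0<\Lambda<1$, hence $H'$ is invertible. We choose $n\in S^1$ with $b(H)=-|b(H)|n$. We set $k=\delta(H')^{-T}n$, where $\delta>0$ depends only on $\calC$ and is so small that $H'\pm k\otimes n$ remain in a compact subset of $U$. For $\alpha,\zeta\in\R$ let $H_\pm=H\pm(k,\alpha)\otimes(n,\zeta)$. Using $(H')^Tk=\delta n$, we compute
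\begin{align*}
 b(H_\pm)&=(H'\pm k\otimes n)^T(v\pm\zeta k)+p\pm\alpha n\\
 &=b(H)+\zeta|k|^2n\pm(\zeta\delta+k\cdot v+\alpha)n .
\end{align*}
Both vectors vanish for $\zeta=|b(H)|/|k|^2$ and $\alpha=-\zeta\delta-k\cdot v$. These numbers are bounded uniformly on $\calC$.
\end{proof}

The term of first order in the tilt $\zeta$ is parallel to $n$ precisely because the connection is degenerate. It can therefore be cancelled by the third component $\alpha$, as in \cite{CC}.

We turn to the planar hull. The functions $g_1,g_2$ are locally Lipschitz, invariant under left multiplication by rotations, and convex along rank-one lines. They vanish on $K'$, and for each $c>0$ the set $\{g_1\le-c,\ g_2\le-c\}$ is a compact subset of $U$. The next lemma identifies admissible sets close to the wells.

\begin{lemma}[Matrices close to a well]\label{lemwell}
For every $c_0\in(0,1)$ there is $t_1>0$ such that the following set is admissible: the set of all $H$ for which there are $t\in(0,t_1]$ and $P\in K'$ with
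\begin{equation}\label{eqwell}
\begin{gathered}
 |H-P\oplus0|\le t/c_0,\qquad g_1(H'),\,g_2(H')\le-c_0t,\\
 \det\bigl((H')^TH'-P^TP\bigr)\le-c_0t^2 .
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
By the last condition there is $e\in S^1$ with $|H'e|=|Pe|$. Let $Q\in\SO(2)$ map $Pe$ to $H'e$, and let $P_1=QP$. Then $|Q-\Id|\le Ct$, and
\begin{equation*}
 H'=P_1+t\,k\otimes n\qquad\text{with }|k|\le C,\quad n\in S^1,\quad n\perp e.
\end{equation*}
The determinant in \eqref{eqwell} equals $-t^2(P_1^Tk\cdot e)^2$. Hence the matrix with columns $P_1^Tk$ and $n$ has a bounded inverse. Since $|v|+|p|\le Ct$, there are bounded $\alpha,\zeta\in\R$ with
\begin{equation*}
 \zeta P_1^Tk+\alpha n=(P_1^Tv+p)/t .
\end{equation*}
This says that $H_0=H-t(k,\alpha)\otimes(n,\zeta)$ satisfies $b(H_0)=0$. As $H_0'=P_1$, we have $H_0\in K_0$.

It remains to extend the segment from $H_0$ through $H$ to a fixed length. At $P_1$, one of the numbers $y,z$ vanishes and the other has modulus one. Along the ray $P_1+s\,k\otimes n$, $s\ge0$, the function $\Lambda$ is affine. So one of the $g_j$ is linear in $s$, and the other is smooth for small $s$. In both cases
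\begin{equation*}
 |g_j(P_1+s\,k\otimes n)-s\,m_j|\le Cs^2\qquad\text{for }0\le s\le c,
\end{equation*}
with some $m_j\in\R$. Taking $s=t$ gives $m_j\le-c_0/2$ if $t_1$ is small. Decreasing $t_1$ further, we obtain $g_j(P_1+t_1k\otimes n)\le-c_0t_1/4$. Thus $H_1=H_0+t_1(k,\alpha)\otimes(n,\zeta)$ lies in a fixed compact subset of $U_0$, and $H\in[H_0,H_1]$.
\end{proof}

We shall write each $X\in U$ as a laminate of two twinned states $G_+$ and $G_-$. The twins will be switched off in thin layers around the interfaces between these states. The next lemma provides twin amplitudes for which the gradient stays in an admissible set across such a layer.

\begin{lemma}[Double laminates]\label{lemdouble}
Let $\calC'\subset U$ be compact. There are $C,\kappa_0>0$ and an admissible set $\calS$ with the following property. For every $X\in\calC'$ there are $\theta,\lambda_\pm\in[1/C,1-1/C]$, $Q_\pm\in\SO(2)$ and functions $\alpha_\pm:[0,1]\to\R^2$ with $\|\alpha_\pm\|_{C^2}\le C$ and $\alpha_\pm(1-\theta)=0$, such that:
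\begin{enumerate}
\item[(i)] The matrices $G_\pm=Q_\pm(\Id+\lambda_\pm a\otimes e_2)\in\R^{2\times2}$ satisfy
\begin{equation*}
 X=\theta G_++(1-\theta)G_-,\qquad\operatorname{rank}(G_+-G_-)=1.
\end{equation*}
\item[(ii)] For each choice of $s_\pm\in\{1-\lambda_\pm,-\lambda_\pm\}$, the curve
\begin{equation}\label{eqGamma}
 \Gamma(t)=(1-t)G_++tG_-+\bigl(s_+\alpha_+(t)+s_-\alpha_-(t)\bigr)\otimes e_2
\end{equation}
has $\Gamma(0),\Gamma(1)\in K'$.
\item[(iii)] If $t\in(0,1)$ and $|H-\Gamma(t)\oplus0|\le\kappa_0t(1-t)$, then $H\in\calS$.
\end{enumerate}
\end{lemma}
\begin{proof}
All constants in this proof are uniform for $X\in\calC'$.

\emph{Step 1: the decomposition.} Let $y,z,\Lambda$ be evaluated at $X$. The points $y/(1-\Lambda)$ and $z/\Lambda$ lie in a compact subset of the open unit disc. A line through both of them meets the unit circle at two points $Q_+\ne Q_-$. Hence
\begin{equation*}
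 \frac{y}{1-\Lambda}=rQ_++(1-r)Q_-,\qquad\frac z\Lambda=r'Q_++(1-r')Q_-
\end{equation*}
with $r,r'\in[c,1-c]$. We set
\begin{equation*}
 \theta=(1-\Lambda)r+\Lambda r',\qquad\lambda_+=\frac{\Lambda r'}{\theta},\qquad\lambda_-=\frac{\Lambda(1-r')}{1-\theta}.
\end{equation*}
Since $G_\pm=Q_\pm((1-\lambda_\pm)\Id+\lambda_\pm B')$, we obtain $\theta G_++(1-\theta)G_-=X$. Further,
\begin{equation*}
 \theta\det G_++(1-\theta)\det G_-=1+\Lambda a_2=\det X .
\end{equation*}
The left side exceeds $\det X$ by $\theta(1-\theta)\det(G_+-G_-)$, so this determinant vanishes. As $(G_+-G_-)e_1=Q_+-Q_-\neq0$, this proves (i). We have $g_j(G_\pm)=0$ and $g_j(X)\le-c$. By convexity,
\begin{equation}\label{eqsegment}
 g_j\bigl((1-t)G_++tG_-\bigr)\le-c\,t(1-t)\qquad\text{for }t\in[0,1],\ j=1,2.
\end{equation}

\emph{Step 2: the amplitude near $t=0$.} By rotation invariance we may assume $Q_+=\Id$. We write $\lambda=\lambda_+$, $G=G_+$ and $N=G_--G_+$, and introduce the quadratic polynomials
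\begin{equation*}
 f_1=\re y+\Lambda-1,\qquad f_2=\re z-\Lambda .
\end{equation*}
They vanish on the segment $[\Id,B']$. They agree with $g_1,g_2$ to first order at $G$, where $y$ and $z$ are positive. Hence \eqref{eqsegment} gives $Df_j(G)[N]\le-c$ for $j=1,2$.

From \eqref{eqyz} we obtain, for $P\in[\Id,B']$, $\tilde N\in\R^{2\times2}$ and $d\in\R^2$,
\begin{equation}\label{eqf}
\begin{gathered}
 Df_1(P)[\tilde N]+Df_2(P)[\tilde N]=\tilde N_{11},\\
 Df_2(P)[d\otimes e_2]=\re\frac da-\frac{d_2}{a_2}=:\ell(d).
\end{gathered}
\end{equation}
Here $\ell(a)=0$ and $\ell(e_1)=a_1/|a|^2\ne0$. We set $d=d_0e_1-Ma$, where $M$ is a large constant and the bounded number $d_0$ is determined by
\begin{equation*}
 \ell(d)=Df_2(\Id)[N]-Df_2(B')[N].
\end{equation*}
Let
\begin{equation*}
 N_{\Id}=N-\lambda\,d\otimes e_2,\qquad N_{B'}=N+(1-\lambda)\,d\otimes e_2 .
\end{equation*}
Since $Df_2(G)=(1-\lambda)Df_2(\Id)+\lambda Df_2(B')$, the identities \eqref{eqf} give
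\begin{equation}\label{eqinward}
 Df_j(P)[N_P]=Df_j(G)[N]\le-c\qquad\text{for }P\in\{\Id,B'\},\ j=1,2,
\end{equation}
with $c$ independent of $M$.

We now compare $g_j$ with $f_j$ at $P+tN_P$. For $P=\Id$ we have $y=1+t\,y(N_P)$ and $z=t\,z(N_P)$, where $z(N_P)=\lambda M+O(1)$. Therefore
\begin{equation*}
 |y|-\re y\le C_Mt^2,\qquad|z|-\re z\le Ct/M .
\end{equation*}
For $P=B'$ the same holds with $y$ and $z$ exchanged, since $y(N_P)=(1-\lambda)M+O(1)$. In both cases the matrix $P^Ta\otimes e_2+e_2\otimes P^Ta$ has determinant $-a_1^2$. We can thus fix $M$ so large that, for all sufficiently small $t>0$,
\begin{equation}\label{eqnear}
 g_j(P+tN_P)\le-ct,\qquad\det(P^TN_P+N_P^TP)\le-c .
\end{equation}
It follows that there is $c_0>0$ such that \eqref{eqwell} holds whenever $t$ and $\kappa_0$ are small and $|H-(P+tN_P)\oplus0|\le\kappa_0t$.

\emph{Step 3: the cut-off.} We fix $t_0>0$ so small that Step 2 applies for $t\le2t_0$, and that $2t_0\le\min\{t_1,\theta,1-\theta\}$, with $t_1$ from Lemma \ref{lemwell}. Let $\psi:[0,1]\to[0,1]$ be smooth, with $\psi=1$ on $[0,t_0]$ and $\psi=0$ on $[2t_0,1]$. We set
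\begin{equation*}
 \alpha_+(t)=\psi(t)(a+td),
\end{equation*}
rotated by $Q_+$ in the general case. We define $\alpha_-$ in the same way, exchanging $G_+$ with $G_-$ and $t$ with $1-t$.

For $t\le t_0$ we have $\Gamma(t)=P+tN_P$ with $P\in\{\Id,B'\}$. This gives (ii) at $t=0$, and (iii) in this range follows from Lemma \ref{lemwell}. For $t\in[t_0,2t_0]$, the point $\Gamma(t)$ lies on the rank-one segment between $G+tN$ and $P+tN_P$. By \eqref{eqsegment}, \eqref{eqnear} and convexity, $g_j(\Gamma(t))\le-c$ there. For $t\in[2t_0,1-2t_0]$ the same bound follows from \eqref{eqsegment}. In these two ranges, the matrices in (iii) lie in a compact subset of $U_0$ if $\kappa_0$ is small. The remaining values of $t$ are symmetric.
\end{proof}

We note that, by \eqref{eqf}, $Df_1$ and $Df_2$ are linearly independent on $[\Id,B']$. This confirms that $U$ is nonempty and has this segment in its closure.

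\subsection{Proof of the upper bound in Theorem \ref{theo1}}
The next lemma contains the main construction. Apart from a thin set, its gradient lies exactly in the wells. On the thin set it is admissible or very close to the wells.

\begin{lemma}\label{lemcell}
Assume that all admissible sets have exponent $\sigma\in[0,1)$, and let $s=1-\sigma$. Then every compact subset of $U_0\cap\{b=0\}$ has exponent $\sigma+s^3/16$.
\end{lemma}
\begin{proof}
Let $b(H)=0$ and $X=H'$. If $\varphi=(\varphi',\varphi_3)$ and $\tilde\varphi=(\varphi',\varphi_3-v\cdot\varphi')$, then
\begin{equation*}
 W_0(H+D\tilde\varphi)=W_0(X\oplus0+D\varphi).
\end{equation*}
It therefore suffices to treat $H=X\oplus0$, with $X$ in a compact set $\calC'\subset U$. We use the notation of Lemma \ref{lemdouble}, and write $G_+-G_-=k\otimes n$ with $n\in S^1$. Vectors in $\R^2$ are regarded as vectors in $\R^3$ with third component zero.

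We use three lengths: the period $h$ of the laminate of $G_\pm$, the thickness $R$ of the transition layers, and the period $w$ of the twins. With $\mu=s^2/16$ we set
\begin{equation}\label{eqscales}
 \frac1h=\lceil\eps^{-s^2/8}\rceil,\qquad R=\eps^{s/4},\qquad\frac1w=\Bigl\lceil\frac{C_*}{\eps^\mu R}\Bigr\rceil,
\end{equation}
where $C_*\ge1$ is chosen below. We may assume that $\eps$ is so small that $w\le R\le h/4$ and $\eps\le\theta(1-\theta)$.

\emph{Step 1: the coarse laminate and its mollification.} Let $\phi$ be given by Lemma \ref{lemsaw} for $\theta,n,h$ and a small $\kappa$, also chosen below. We set $\chi=0$ on the interior cells with $D\phi=(1-\theta)n$, $\chi=1$ on the other interior cells, and $\chi=1-\theta$ on the rest of $\R^3$. Then
\begin{equation*}
 D\phi=(1-\theta-\chi)n+\kappa\nu\qquad\text{with }|\nu|\le C\min\{\chi,1-\chi\}.
\end{equation*}
Let $\eta(x)=c\exp(-1/(1-|x|^2))$ be the standard mollifier on the unit ball, and let $\eta_R=R^{-3}\eta(\cdot/R)$. We define
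\begin{equation*}
 \phi_R=\phi*\eta_R,\qquad t=\chi*\eta_R,\qquad\tau=t(1-t).
\end{equation*}
Then $|\nu*\eta_R|\le C\tau$, and hence
\begin{equation}\label{eqmacro}
 \bigl|H+k\otimes D\phi_R-((1-t)G_++tG_-)\oplus0\bigr|\le C\kappa\tau .
\end{equation}

The kernel satisfies $|D\eta|+|D^2\eta|\le C\eta^{1-\mu}$. If $|f|\le\chi$, then H\"older's inequality and $\chi\le\chi^{1-\mu}$ give, for $j=1,2$,
\begin{equation*}
 |D^j(f*\eta_R)|(x)\le\frac{C}{R^j}\int\bigl(\eta(\xi)\chi(x-R\xi)\bigr)^{1-\mu}d\xi\le\frac C{R^j}\,t(x)^{1-\mu}.
\end{equation*}
The same holds with $1-\chi$ and $1-t$ in place of $\chi$ and $t$. Applying this to $\chi$, $1-\chi$ and $\nu$, we obtain
\begin{equation}\label{eqtail}
 |Dt|+R|D^2t|+|D^2\phi_R|\le C\,\frac{\tau^{1-\mu}}{R}.
\end{equation}

\emph{Step 2: the twins.} We define
\begin{equation*}
 u(x)=Hx+k\phi_R(x)+wZ_{\lambda_+}(x_2/w)\,\alpha_+(t(x))+wZ_{\lambda_-}(x_2/w)\,\alpha_-(t(x)).
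\end{equation*}
Consider the product grid with nodes
\begin{equation*}
 w\Z\times w(\Z+\{0,\lambda_+,\lambda_-\})\times w\Z .
\end{equation*}
On each box of this grid both sawtooth functions are affine, with slopes $s_\pm$ as in \eqref{eqGamma}. By \eqref{eqmacro} and \eqref{eqtail}, in the box we have
\begin{equation}\label{eqDu}
 |Du-\Gamma(t)\oplus0|\le C\kappa\tau+C\frac wR\tau^{1-\mu},\qquad|D^2u|\le C\frac{\tau^{1-\mu}}R .
\end{equation}

We divide each box into the six simplices of the Kuhn triangulation, and let $\bar u$ be the continuous piecewise affine interpolant of $u$. Each simplex has an edge parallel to each coordinate axis, and $\partial_j\bar u$ is the mean of $\partial_ju$ over the corresponding edge. So, regardless of its aspect ratio, $D\bar u$ differs from any value of $Du$ in the box by at most $Cw\sup|D^2u|$, the supremum being taken over the box.

Let $x_*$ maximize $\tau$ over the closed box, and set $t_*=t(x_*)$ and $\tau_*=\tau(x_*)$. From \eqref{eqDu},
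\begin{equation*}
 |D\bar u-\Gamma(t_*)\oplus0|\le C_1\kappa\tau_*+C_1\frac wR\tau_*^{1-\mu}\qquad\text{a.e.\ in the box},
\end{equation*}
where $C_1$ does not depend on $\kappa$ or $C_*$. We fix $\kappa\le\kappa_0/(2C_1)$ and $C_*\ge2C_1/\kappa_0$. Since $w/R\le\eps^\mu/C_*$, Lemma \ref{lemdouble} leaves two possibilities for each box:
\begin{itemize}
\item[(a)] $\tau_*\ge\eps$, and then $D\bar u\in\calS$ on each of its simplices;
\item[(b)] $\tau_*<\eps$, and then $W_0(D\bar u)\le C\eps^2$ on the box.
\end{itemize}
Further, $|D\bar u|\le C$. Since $R+2w<h$ and $\alpha_\pm(1-\theta)=0$, we have $\bar u(x)=Hx$ near $\partial Y$ and outside $Y$. The faces of the simplices in $Y$ have total area at most $C/w$, hence $|D^2\bar u|(\R^3)\le C/w$.

\emph{Step 3: filling the remaining set.} For each cell $\omega$ of Lemma \ref{lemsaw} we consider the convex set
\begin{equation*}
 \omega^\circ=\{x\in\omega:\dist(x,\partial\omega)>R+2w\}.
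\end{equation*}
On a box that meets $\omega^\circ$ we have $t=\chi$ and $\phi_R=\phi$. If $\omega$ is an interior cell, such a box is of type (b). If $\omega$ is a boundary cell, such a box is of type (a), and $\bar u=Hx+k\phi$ is affine on all of $\omega^\circ$.

The boxes in $Y$ which meet none of the sets $\omega^\circ$ lie in grid cubes of side $w$ within distance $5R$ of the cell boundaries. By \eqref{eqconvex}, these cubes have total volume at most $CR/h$. They contain at most $CRh^{-1}w^{-3}$ simplices.

We apply Lemma \ref{lemfill} to $\bar u$, using the sets $\omega^\circ$ of the $Ch^{-2}$ boundary cells, and the simplices of those boxes of type (a) which meet no $\omega^\circ$. Almost every point of $Y$ outside these sets lies in a box of type (b). The resulting map has bounded gradient, and its energy is at most
\begin{equation*}
 C\Bigl(\frac\eps w+\eps^2+\eps^\sigma h^{s}+\eps^\sigma\frac{R}{h}w^{-\sigma}\Bigr).
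\end{equation*}
By \eqref{eqscales},
\begin{equation*}
 \frac\eps w\le C\eps^{\sigma+3s/4-s^2/16},\qquad h^s\le\eps^{s^3/8},\qquad\frac Rhw^{-\sigma}\le C\frac{R^s}{h\,\eps^{\mu}}\le C\eps^{s^2/16}.
\end{equation*}
All four terms are thus bounded by $C\eps^{\sigma+s^3/16}$.
\end{proof}

\begin{lemma}\label{lemiter}
Every admissible set has every exponent $\sigma<1$.
\end{lemma}
\begin{proof}
Assume that all admissible sets have exponent $\sigma$, which is true for $\sigma=0$, and let $s=1-\sigma$. By Lemma \ref{lemcell}, compact subsets of $U_0\cap\{b=0\}$ have exponent $\sigma+s^3/16$.

Let $\calC\subset U_0$ be compact. We apply Lemma \ref{lemlam} with $\theta=1/2$ to the segments of Lemma \ref{lemdeg}. For small $\kappa$ the matrices $H+k\otimes\xi$ stay in a compact subset of $U_0$. Hence $\calC$ has exponent $\sigma+s^4/32$.

Now let $H=H_0+\theta k\otimes n$ with $\theta\in(0,1)$, where $H_0$ lies in a bounded subset of $K_0$ and $H_1=H_0+k\otimes n\in\calC$. For $|\xi|\le\kappa\theta$,
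\begin{equation*}
 H+k\otimes\xi=(1-\theta)H_0+\theta\bigl(H_1+k\otimes\xi/\theta\bigr).
\end{equation*}
The matrix in the last parentheses is rank-one connected to $H_0$. For small $\kappa$ it stays in a compact subset of $U_0$. So Lemma \ref{lemlam} applies once more, and all admissible sets have exponent $\sigma+s^5/64$.

The iterates of $\sigma\mapsto\sigma+(1-\sigma)^5/64$, starting from $0$, increase to $1$. Any given exponent is therefore exceeded after finitely many steps.
\end{proof}

We can now return to the original energy.

\begin{lemma}\label{lemUB}
Under the assumptions of Theorem \ref{theo1}, for every $\beta<4/5$ there is $C$ such that $\calE(\eps)\le C\eps^\beta$.
\end{lemma}
\begin{proof}
We may assume that $\beta=4\sigma/(4+\sigma)$ with $\sigma\in(0,1)$. Consider first a box $(0,r)^2\times(0,\ell)$ with $\gamma=r/\ell\le1$. By Lemma \ref{lemiter} there is $\varphi=(\varphi',\varphi_3)$ satisfying \eqref{eqexp} for $H=F'\oplus0$, with parameter $\eps/r$. We set
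\begin{equation*}
 u(x)=Fx+r\,(\varphi',\gamma\varphi_3)\Bigl(\frac{x_1}r,\frac{x_2}r,\frac{x_3}\ell\Bigr).
\end{equation*}
Let $X,v,p,q$ be the blocks of $\tilde H=H+D\varphi$ at the rescaled point. Then
\begin{equation*}
 Du=\begin{pmatrix}X&\gamma v\\\gamma p^T&1+\gamma^2q\end{pmatrix}.
\end{equation*}
We multiply by the rotation $\exp(\gamma S)$, where $S=\begin{pmatrix}0&-v\\v^T&0\end{pmatrix}$. Since $\tilde H$ is bounded,
\begin{equation*}
 \exp(\gamma S)Du=\begin{pmatrix}X&0\\\gamma\,b(\tilde H)^T&1\end{pmatrix}+O(\gamma^2).
\end{equation*}
Therefore $\dist^2(Du,K)\le CW_0(\tilde H)+C\gamma^4$. The energy of the box, including the jump of $Du$ on its boundary, is at most
\begin{equation}\label{eqbox}
 Cr^2\ell\Bigl(\frac{r^4}{\ell^4}+\frac{\eps^\sigma}{r^\sigma}\Bigr).
\end{equation}

We divide a cube of side $\ell\ge\eps$ into such boxes, with $\ell/r=\lceil(\ell/\eps)^{\sigma/(4+\sigma)}\rceil$. By \eqref{eqbox} its energy is at most $C\ell^3(\eps/\ell)^\beta$. For $\ell<\eps$ the map $u(x)=Fx$ obeys the same bound. Using these maps in a Whitney decomposition of $\Omega$, we obtain $u\in\calM$ with
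\begin{equation*}
 E^\eps[u]\le C\eps^\beta\int_\Omega\dist(x,\partial\Omega)^{-\beta}dx .
\end{equation*}
The integral is finite, because $\Omega$ is Lipschitz and $\beta<1$.
\end{proof}

\section{Lower bounds}\label{secLB}
\subsection{General strategy}
We follow the method of \cite{CC}. In a direction in which both wells are inextensible and the boundary data are taut, the elastic energy keeps $u$ close to $Fx$. The surface energy then prevents $Du$ from oscillating fast enough to stay near $K$. The exponent depends on whether the distance from $Fx$ is of order $E^{1/4}$ or $E^{1/2}$.

In this section $u\in\calM$ and $E=E^\eps[u]$. We write $f=u-Fx$ and $d=\dist(Du,K)$, and we fix a cube $Y_0\subset\Omega$. When proving a lower bound, we may assume that $E$ is smaller than any fixed constant.

\begin{lemma}[Taut fibers]\label{lemfiber}
Let $j\in\{1,3\}$, $Fe_j=e_j$ and $E\le1$. Then
\begin{equation*}
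 \|f\|_{L^2(\Omega)}+\|\partial_ju-e_j\|_{L^2(\Omega)}\le CE^{1/4},\qquad\|f_j\|_{L^1(\Omega)}\le CE^{1/2}.
\end{equation*}
\end{lemma}
\begin{proof}
Every $G\in K$ satisfies $|Ge_j|=1$, hence $|\partial_ju|\le1+d$. By the boundary conditions, $\partial_ju-e_j=\partial_jf$ has mean zero. Therefore
\begin{equation*}
 \int_\Omega|\partial_jf|^2dx=\int_\Omega(|\partial_ju|^2-1)\,dx\le\int_\Omega(2d+d^2)\,dx\le CE^{1/2}
\end{equation*}
and
\begin{equation*}
 \int_\Omega|\partial_jf_j|\,dx=2\int_\Omega(\partial_ju_j-1)_+\,dx\le2\int_\Omega d\,dx\le CE^{1/2}.
\end{equation*}
Since $f\in W^{1,2}_0(\Omega;\R^3)$, Poincar\'e's inequality in the direction $e_j$ concludes the proof.
\end{proof}

\begin{lemma}[Localization]\label{lemloc}
Let $g$ be $f$ or one of its components, and let $\rho>0$. If $\|g\|_{L^1(Y_0)}\le CE^\rho$ and $\|Dg\|_{L^1(Y_0)}\ge c$, then $E\ge c'\eps^{1/(1+\rho)}$ for some $c'>0$ independent of $\eps$ and $u$.
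\end{lemma}
\begin{proof}
We divide $Y_0$ into cubes of side $r$. On each of them, Poincar\'e's inequality in $BV$, used twice, shows that $g$ is close to an affine function. The slope of that function is controlled by its $L^1$ norm. Summing over the cubes gives
\begin{equation*}
 \|Dg\|_{L^1(Y_0)}\le Cr|D^2g|(Y_0)+\frac Cr\|g\|_{L^1(Y_0)}\le C\frac{rE}\eps+C\frac{E^\rho}r .
\end{equation*}
If $E$ is small, we can take $r$ comparable to a large multiple of $E^\rho$, so that the last term is less than $c/2$. Then $E^{1+\rho}\ge c''\eps$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{theo1}}
\begin{lemma}\label{lemLB}
If \eqref{eqass} holds and $F\notin K$, then $\calE(\eps)\ge c\,\eps^{4/5}$. This applies in particular if $F'\in U$.
\end{lemma}
\begin{proof}
For small $E$ we have
\begin{equation}\label{eqfar}
 \|Df\|_{L^1(Y_0)}\ge|Y_0|\dist(F,K)-CE^{1/2}\ge c .
\end{equation}
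We apply Lemma \ref{lemfiber} with $j=3$, and then Lemma \ref{lemloc} with $\rho=1/4$. If $F'\in U$, then $\det F$ lies strictly between $1$ and $\det B$, so that $F\notin K$.
\end{proof}

To show that this power is not attained, we use the following theorem of Dolzmann and M\"uller \cite{DM}. Let $v$ be Lipschitz on a cube, with $Dv\in K$ almost everywhere, and assume that $\{Dv\in\SO(3)\}$ has finite perimeter. Then $v$ is locally a simple laminate, and the interfaces are planes which extend to the boundary of the cube and do not intersect inside it.

\begin{lemma}\label{lemstrict}
Under the assumptions of Theorem \ref{theo1}, $\eps^{-4/5}\calE(\eps)\to\infty$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Otherwise there are $\eps_j\to0$ and $u_j\in\calM$ with $E^{\eps_j}[u_j]\le C\eps_j^{4/5}$. Let $r_j=\eps_j^{1/5}$. Using Lemma \ref{lemfiber},
\begin{equation*}
 \int_\Omega\dist^2(Du_j,K)\,dx\le Cr_j^4,\quad|D^2u_j|(\Omega)\le\frac C{r_j},\quad\int_\Omega|u_j-Fx|^2dx\le Cr_j^2 .
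\end{equation*}
Fix $L\ge1$ and let $Y_L=(-L,L)^3$. For large $j$, the domain contains at least $c(Lr_j)^{-3}$ disjoint cubes $x_j+r_jY_L$. One of them carries at most a fraction $C(Lr_j)^3$ of each of these three quantities.

For this cube we set $v_j(x)=(u_j(x_j+r_jx)-Fx_j)/r_j$. A subsequence converges in $W^{1,1}(Y_L;\R^3)$ to a map $v$ with $Dv\in BV(Y_L;\R^{3\times 3})$, $Dv\in K$ almost everywhere, and
\begin{equation}\label{eqblow}
 \int_{Y_L}|v-Fx|^2dx\le CL^3,
\end{equation}
where $C$ does not depend on $L$. The wells are disjoint, so the phases have finite perimeter and the theorem quoted above applies.

Every vector $e$ tangent to an interface satisfies $|Be|=|e|$. There are exactly two planes through the origin with this property. Each is spanned by $e_3$ and a unit vector orthogonal to $e_3$. Since interfaces do not cross in $Y_L$, there is $\delta>0$, depending only on $a$, such that all interfaces meeting $Y_{\delta L}$ are parallel.

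Hence there is a unit vector $e\perp e_3$ with $|Be|=1$ such that $\partial_ev$ is a constant unit vector in $Y_{\delta L}$. On the other hand,
\begin{equation*}
 |Fe|\le|y(F')|+|z(F')|<1 .
\end{equation*}
It follows that $\int_{Y_{\delta L}}|v-Fx|^2dx\ge cL^5$, which contradicts \eqref{eqblow} for large $L$.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{theo2}}
If the determinants are equal, the bound $E^{1/4}$ in Lemma \ref{lemfiber} improves to $E^{1/2}$. The argument is a quantitative use of the minors relations, which Ball and James \cite{BJ92} employed to compute the hull.

We need the Lipschitz truncation with zero boundary values, see \cite{DHM}. For $f\in W^{1,2}_0(\Omega;\R^3)$ and $T>0$, it provides $\tilde f\in W^{1,\infty}_0(\Omega;\R^3)$ with
\begin{equation}\label{eqtrunc}
 |D\tilde f|\le CT,\qquad\int_\Omega|D\tilde f-Df|^2dx\le C\int_{\{|Df|>T\}}|Df|^2dx .
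\end{equation}

\begin{lemma}\label{lemLBi}
In case (i) of Theorem \ref{theo2}, $\calE(\eps)\ge c\,\eps^{2/3}$.
\end{lemma}
\begin{proof}
We take $T=2\max_{G\in K}|G-F|$, so that $|Df|\le2d$ wherever $|Df|>T$. By \eqref{eqtrunc}, the map $v=Fx+\tilde f$ satisfies $|Dv|\le C$ and $\|Dv-Du\|_{L^2}\le CE^{1/2}$.

Let $m=\partial_1v\times\partial_2v$. Since $a_2=0$, every $G\in K$ obeys $Ge_1\times Ge_2=Ge_3$. As $Dv$ is bounded,
\begin{equation*}
 \|m-\partial_3v\|_{L^2}\le C\|\dist(Dv,K)\|_{L^2}\le CE^{1/2}.
\end{equation*}
The quantities $\det Dv$, $m_3$ and $\partial_3v_3$ are minors of $Dv$, and the corresponding minors of $F$ all equal one. Hence
\begin{equation*}
 \int_\Omega(m-e_3)\cdot(\partial_3v-e_3)\,dx=\int_\Omega(\det Dv-m_3-\partial_3v_3+1)\,dx=0 .
\end{equation*}
This gives
\begin{equation*}
 \|\partial_3v-e_3\|_{L^2}^2=\int_\Omega(\partial_3v-m)\cdot(\partial_3v-e_3)\,dx\le CE^{1/2}\|\partial_3v-e_3\|_{L^2}.
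\end{equation*}
Therefore $\|\partial_3f\|_{L^2}\le CE^{1/2}$, and by Poincar\'e's inequality $\|f\|_{L^2}\le CE^{1/2}$. The assertion follows from \eqref{eqfar} and Lemma \ref{lemloc} with $\rho=1/2$.
\end{proof}

\begin{lemma}\label{lemLBii}
In case (ii) of Theorem \ref{theo2}, $\calE(\eps)\ge c\,\eps^{2/3}$.
\end{lemma}
\begin{proof}
The only elements of $K$ which fix $e_1$ and $e_3$ are $\Id$ and $B$. Their entries in position $(1,2)$ are $0$ and $a_1$, and both differ from $F_{12}=\lambda a_1$. By compactness, almost everywhere
\begin{equation*}
 c\le|\partial_2f_1|+|\partial_1u-e_1|+|\partial_3u-e_3|+d .
\end{equation*}
Lemma \ref{lemfiber} applies with both $j=1$ and $j=3$. For small $E$ it yields $\|Df_1\|_{L^1(Y_0)}\ge c$, and it also gives $\|f_1\|_{L^1(Y_0)}\le CE^{1/2}$. We conclude by Lemma \ref{lemloc} with $\rho=1/2$.
\end{proof}

\end{document}
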